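\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\IMG}{IMG}
\newcommand{\A}{\mathcal{A}}

\title{Growth of groups with many incompressible elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuang proved that a stationary group of bounded type with finitely many incompressible elements has growth at most $\exp(R^\alpha)$ with $\alpha<1$. We remove his assumptions of simplicity, minimality and repetitivity, and extend the bound to the full group. For actions on rooted trees we also remove the finiteness assumption. We bound the growth of the group at radius $R$ by the growth of its incompressible elements at radius $\log R$, where incompressibility may be measured by any non-expanding length function. As an application, the iterated monodromy group of the airplane polynomial has intermediate growth. So does that of every non-renormalizable real quadratic polynomial with strictly preperiodic critical point, other than $z^2-2$.
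\end{abstract}

\tableofcontents

\section{Introduction}

We study upper bounds for the growth of groups of bounded type. These groups act on path spaces of Bratteli diagrams and include groups generated by bounded automata on rooted trees. Kuang \cite[Theorem 4.1]{K} showed that such a group, if it is described by a stationary automaton and has finitely many incompressible elements, has growth at most $\exp(R^\alpha)$ for some $\alpha<1$. He assumes that the diagram is simple, the action is minimal and the tiles are linearly repetitive.

We drop these three assumptions. For actions on rooted trees we also drop the finiteness assumption, and we measure incompressibility by any length function that is essentially not increased by passing to sections. We call such a function a \emph{gauge} (Definition \ref{gauge}). The freedom to choose the gauge is what leads to new examples.

Our main result is the following.

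\begin{thm}\label{main}
Let $\A$ be a bounded stationary automaton over a stationary Bratteli diagram.
\begin{enumerate}
\item Suppose that the set of incompressible elements is finite. Then there is $\alpha\in(0,1)$, depending only on $\A$, such that $\gamma_G(R)\preccurlyeq\exp(R^\alpha)$ for every finitely generated subgroup $G$ of the full group of $\A$.
\item Suppose that $\A$ acts on a rooted tree and $G$ is generated by its states, or let $G$ be any finitely generated self-similar group. Let $\|\cdot\|$ be a gauge on $G$, and let $I(t)$ be the number of $\|\cdot\|$-incompressible elements $g$ with $\|g\|\le t$. If $\log I\le\varphi$, where $\varphi\colon[0,\infty)\to[0,\infty)$ is non-decreasing and concave, then there is $K$ such that for large $R$
\[
\log\gamma_G(R)\le K\,\frac{R}{\log R}\,\bigl(\varphi(\log R)+\log\log R\bigr).
\]
In particular, $G$ has subexponential growth if and only if $I$ is subexponential.
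\end{enumerate}
\end{thm}

We apply part 2 to iterated monodromy groups. Let $f(z)=z^2+c$, with $-2<c<-1$, have a finite critical orbit. Call $f$ \emph{mixing} if each interval between consecutive post-critical points is mapped onto $[c,c^2+c]$ by some iterate of $f$.

\begin{thm}\label{img}
If $f$ is mixing, then $G=\IMG(f)$ has intermediate growth. More precisely, there are $K,\theta>0$ such that for large $R$
\[
\log\gamma_G(R)\le
\begin{cases}
K R\log\log R/\log R&\text{if $0$ is strictly preperiodic,}\\
K R/(\log R)^{\theta}&\text{if $0$ is periodic.}
\end{cases}
\]
This applies to the airplane polynomial, $c\approx-1.75488$, and to every non-renormalizable $f$ as above with strictly preperiodic critical point.
\end{thm}

The first groups of intermediate growth are due to Grigorchuk \cite{Gri}, whose upper bound rests on a uniform loss of length in the sections. Bartholdi and Pochon \cite{BP} weakened this requirement. They showed that it suffices to control the elements that lose no length down to a fixed level, and obtained $\log\gamma_G(R)\le KR(\log\log R)^2/\log R$ when these grow linearly. Francoeur \cite{Fr} gave a qualitative criterion using the elements that lose no length on any level. His length function is a word length with weights $0$ and $1$. Theorem \ref{main}(2) builds on these two papers. It allows general gauges, and it removes a factor $\log\log R$ from the bound of \cite{BP} (Remark \ref{BPrem}). Beyond trees, the methods come from Nekrashevych \cite{N} and from Bartholdi, Nekrashevych and Zheng \cite{BNZ}, whose traverses and portraits underlie both \cite{K} and Theorem \ref{main}(1).

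The group $\IMG(z^2-1)$ has exponential growth \cite{GZ}, while $\IMG(z^2+i)$ has intermediate growth \cite{BuP}. A corrected form of a conjecture of Nekrashevych predicts intermediate growth for non-renormalizable quadratic polynomials with strictly preperiodic critical point \cite[Conjecture 1.2]{D}. Two further examples were verified in \cite{D}. Hlushchanka and Meyer \cite{HM} disproved the analogous statement in higher degree, and recorded the growth of the airplane group as unknown. We know of no later solution. Theorem \ref{img} settles the airplane and proves the conjecture for real $c\neq-2$. (For $c=-2$ the group is infinite dihedral.) We do not treat non-real or renormalizable parameters, and we do not claim part 2 of Theorem \ref{main} beyond rooted trees.

\subsection{Sketch of the method}
For part 1 we count the singular edges from which a trajectory escapes its tile of level $n$. Every long escape contains a return, and each return is used by boundedly many escapes. So the count decays exponentially in $n$. For part 2 we average over about $\log R$ levels and find one on which the sections are products of $O(R/\log R)$ incompressible elements in total.

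The usual word length is of little use for the airplane group, since no positive word ever loses a letter. Instead we read a word as a walk on the Hubbard tree $[c,c^2+c]$ and measure its length with an invariant measure. This is in the spirit of Thurston's pull-back of curves. Lifting by $f$ preserves total length, so the lifts of an incompressible walk can rarely turn back. This forces linear recurrences on the exponents of the word, and the recurrences have few solutions.

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation. Section \ref{bt} defines incompressible elements and gauges and proves the two basic estimates. Theorem \ref{main} is proved in Section \ref{mt}, and Theorem \ref{img} in Section \ref{ex}.

\section{Preliminaries}\label{prelim}

All actions are on the right. We write $|g|$ for word length and $\gamma_G(R)$ for the number of $g\in G$ with $|g|\le R$. The relation $f_1\preccurlyeq f_2$ means that $f_1(R)\le f_2(KR)$ for some $K$ and all $R\geq1$. The letter $K$ denotes constants that may change from line to line.

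\subsection{Automata over Bratteli diagrams}
A stationary Bratteli diagram is given by a finite directed graph $(V,E)$; we assume $|E|\ge2$. Let $\Omega$ be its space of infinite paths $x=e_1e_2\ldots$, let $\Omega_n$ be the set of paths of length $n$, and let $\sigma$ be the shift. We write $x_n$ for the prefix of $x$ of length $n$, and $[\lambda]$ for the set of paths with prefix $\lambda$. A \emph{prefix switch} is a map $\lambda y\mapsto\lambda'y$ on $[\lambda]$, where $\lambda$ and $\lambda'$ have the same length.

\begin{defn}
A \emph{stationary automaton} $\A$ is a finite directed graph whose vertices, the \emph{states}, are homeomorphisms between non-empty clopen subsets of $\Omega$. Each arrow $q\to q'$ has a label $e|e'$ with $e,e'\in E$. The state $q$ is the disjoint union, over the arrows leaving $q$, of the maps $ey\mapsto e'(y\cdot q')$, $y\in\Dom q'$. For $v\in V$, the identity on the paths starting at $v$ is a state, called \emph{trivial}. Arrows from trivial states lead to trivial states. Inverting all states and reversing all labels is a symmetry of $\A$.
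\end{defn}

Thus every $x\in\Dom q$ is the input of a unique infinite path from $q$, called its \emph{run}. If a path from $q$ to $q'$ has input $\lambda$ and output $\lambda'$, then
\begin{equation}\label{run}
(\lambda y)\cdot q=\lambda'(y\cdot q')\qquad\text{for all }y\in\Dom q'.
\end{equation}
The \emph{full group} of $\A$ consists of the homeomorphisms of $\Omega$ that agree locally with products of states.

\subsection{Self-similar groups}
Let $X$ be an alphabet with $d\ge2$ letters. A group $G$ of automorphisms of the tree $X^*$ is \emph{self-similar} if it contains all \emph{sections} $g|_v$ of its elements, defined by $(vu)\cdot g=(v\cdot g)(u\cdot g|_v)$. An element is determined by its permutation of $X^n$ and its sections on $X^n$. We say that $\A$ \emph{acts on a rooted tree} if $|V|=1$ and each state is an automorphism of $E^*$ with one outgoing arrow per input letter.

\section{Bounded type}\label{bt}

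\subsection{Return words}
We call $\A$ \emph{bounded} if its cycles of non-trivial states are pairwise disjoint and no arrow enters such a cycle from outside. States on these cycles are \emph{directed}. This is the structure of the automata in \cite[\S3.2]{K}, and the groups in \cite[Theorem 4.1]{K} are finitely generated subgroups of their full groups.

An \emph{edge} is a pair $(x,q)$ with $x\in\Dom q$. It leads from $x$ to $x\cdot q$, and distances refer to the resulting locally finite graph. The edge is \emph{internal at level $n$} if its run is in a trivial state after $n$ steps. Then $q$ is a prefix switch on $[x_n]$. Otherwise it is a \emph{boundary edge of level $n$}. It is \emph{singular} if it is a boundary edge of every level.

Each directed state $q$ has exactly one singular edge $(\xi_q,q)$, and other states have none. The set $\Xi$ of the points $\xi_q$ is finite and $\sigma$-invariant, and $\xi_q\cdot q=\xi_{q^{-1}}$. We assume $\Xi\neq\varnothing$, since otherwise the full group is locally finite.

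\begin{defn}
A word $q_1\ldots q_r$ in non-trivial states, with $r\geq3$, is a \emph{return word} if $q_1$ is directed, the word is defined at $\xi_{q_1}$, and exactly the first and last edges of the path it traces from $\xi_{q_1}$ are singular. A partial homeomorphism is \emph{incompressible} if it is represented by a word in non-trivial states with no return subword.
\end{defn}

This is the notion of \cite[\S3.5]{K}, tested as there on composable words in the states. As in the last remark of \cite[\S4]{K}, two adjacent singular edges do not count as a return.

\subsection{Contraction}
Let $G$ be a subgroup of the full group with a finite symmetric generating set. For each generator $s$, fix a finite clopen partition of $\Omega$ and, for each piece $U$, a word $q_1\ldots q_r$ in states that agrees with $s$ on $U$.

Let $w=s_1\ldots s_R$ be a word in the generators. Applying the chosen words in turn to a point $x$ gives a path from $x$ to $x\cdot w$, its \emph{trajectory}. Each edge of a trajectory occupies a \emph{slot} $(t,U,i)$, meaning that it is the $i$-th letter of the word for $s_t$ on $U$. There are at most $KR$ slots. A trajectory is determined by one of its slots and the point at which it enters that slot. The points at which trajectories enter a given slot form a clopen set. Choose $n_0$, independent of $w$, so that all these sets are unions of cylinders of length $n_0$.

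The \emph{$n$-section} of an edge $(x,q)$ is $(\sigma^nx,q')$, where $q'$ is the state of its run after $n$ steps. The $n$-section of a path is taken edge by edge, omitting trivial states. An edge is a boundary edge of level $n+L$ exactly when its $n$-section is one of level $L$.

\begin{lemma}\label{tail}
Let $n\ge n_0$. Let a segment of a trajectory start at $x$ and have an $n$-section labeled $u$. If $u$ is defined at $y$ and $x_ny$ is a path, then the trajectory entering the same initial slot at $x_ny$ passes through the same slots, with the same first $n$ steps of every run. Its $n$-section is the path traced by $u$ from $y$.
\end{lemma}

\begin{proof}
Apply \eqref{run} edge by edge. Corresponding points have the same prefix of length $n\ge n_0$, so they enter the same slots.
\end{proof}

An \emph{event} is an occurrence of a singular edge on a trajectory. Each slot carries at most one event. An event is \emph{$n$-escaping} if the next boundary edge of level $n$ on its trajectory exists and is not singular. Let $T_n$ be the number of $n$-escaping events. An $(n+L)$-escaping event is also $n$-escaping.

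The next estimate plays the role of strong contraction.

\begin{prop}\label{contr}
Suppose that the set of incompressible elements is finite. There are $L,M\geq1$, depending only on $\A$, such that $T_{n+L}\le\frac{M}{M+1}T_n$ for all $w$ and all $n\ge n_0$.
\end{prop}

\begin{proof}
Choose $\rho$ so that every incompressible element is a product of at most $\rho$ states. A path whose label has no return subword then stays within distance $\rho$ of its start. Choose $L$ so that all non-singular edges starting within distance $\rho$ of $\Xi$ are internal at level $L$. Put $M=|\Xi||E|^L$.

Let $\varepsilon$ be an $(n+L)$-escaping event. Let $P$ be the segment of its trajectory strictly between $\varepsilon$ and the next boundary edge of level $n+L$. It starts at some $\xi\in\Xi$, and all its points have the tail $\sigma^{n+L}\xi$. The $n$-section of $P$ starts in $\Xi$ and ends at the source of a non-singular boundary edge of level $L$. It therefore moves farther than $\rho$, and its label contains a return subword. Let $u=q_1\ldots q_r$ be a shortest one. Then $q_2\ldots q_{r-1}$ has no return subword. Hence the middle edges of the path traced by $u$ from $\xi_{q_1}$ are internal at level $L$.

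Apply Lemma \ref{tail} to the part of $P$ that gives $u$, with $y=\xi_{q_1}$. The resulting segment begins with an event $\varepsilon'$. The next boundary edge of level $n$ corresponds to $q_2$ and is not singular. The next boundary edge of level $n+L$ corresponds to $q_r$ and is singular. So $\varepsilon'$ is $n$-escaping but not $(n+L)$-escaping.

The trajectory of $\varepsilon$ enters the slot of $\varepsilon'$ at a point whose first $n$ letters are determined by $\varepsilon'$ and whose tail after $n+L$ letters lies in $\Xi$. There are at most $M$ such points. Each determines the trajectory, and $\varepsilon$ is the last event on it before that slot. Hence $T_{n+L}\le M(T_n-T_{n+L})$.
\end{proof}

\subsection{Gauges}
Let $G$ be a finitely generated self-similar group.

\begin{defn}\label{gauge}
A \emph{gauge} is a function $\|\cdot\|\colon G\to[0,\infty)$ for which there is $C\ge1$ with the following properties.
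\begin{enumerate}
\item[(G1)] $\|gh\|\le\|g\|+\|h\|$ and $|g|\le C\|g\|+C$.
\item[(G2)] For each $g$ there is a sequence $1=g_0,g_1,\ldots,g_n=g$ with $n\le\|g\|+C$ and $\|g_i^{-1}g_k\|\le k-i+C$ for all $i\le k$.
\item[(G3)] $\sum_{x\in X}\|g|_x\|\le\|g\|+C$.
\end{enumerate}
Put $\|g\|_i=\sum_{v\in X^i}\|g|_v\|$. We call $g$ \emph{$\|\cdot\|$-incompressible} if
\[
\|g\|_i\ge\|g\|-3Cd^i\qquad\text{for all }i\ge1.
\]
\end{defn}

Each $\|\cdot\|_i$ is subadditive, and (G3) gives $\|g\|_i\le\|g\|+Cd^i$.

\begin{exmp}
Let $G$ be generated by a bounded automaton acting on a rooted tree. The least number of directed letters in a word for $g$ is a gauge. Indeed, the other states generate a finite group, and only directed states have a directed section, exactly one each on every level.
\end{exmp}

\begin{lemma}\label{cut}
Let $h\in G$ and $d^J\ge\|h\|+2C$. Then $h=u_1z_1\cdots u_bz_b$, where the $u_r$ are $\|\cdot\|$-incompressible, $\|z_r\|\le C+1$, and $\|u_r\|\le t_r+C$ for positive integers $t_r$ with $\sum t_r\le\|h\|+C$. Moreover,
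\[
b\le1+\sum_{i=1}^J\Bigl(2+\frac{\|h\|-\|h\|_i}{Cd^i}\Bigr).
\]
\end{lemma}

\begin{proof}
Take a sequence for $h$ as in (G2) and cut it greedily. Each piece ends at the first step at which the element it spans fails to be $\|\cdot\|$-incompressible, or at the end of the sequence. Let $t_r$ be the number of steps of the $r$-th piece, $z_r$ its last step, and $u_r$ the rest. It remains to bound $b$.

Every piece $p$ except possibly the last satisfies $\|p\|_i<\|p\|-3Cd^i$ for some $i$. Since $\|p\|\le\|h\|+2C$, we have $i\le J$. Fix $i$ and let $p_1,\ldots,p_B$ be the pieces that fail at $i$. Write $h=a_0p_1a_1\cdots p_Ba_B$. By (G2), the gauges of these $2B+1$ factors sum to at most $\|h\|+(2B+2)C$. Hence
\[
\|h\|_i\le\|h\|+(2B+2)C+(B+1)Cd^i-3BCd^i\le\|h\|+(2-B)Cd^i .
\]
Solve for $B$ and sum over $i$.
\end{proof}

\section{Main theorem}\label{mt}

\begin{proof}[Proof of Theorem \ref{main}(1)]
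Let $w$ be a word of length at most $R$ representing $g$. Take $L,M$ from Proposition \ref{contr} and put
\[
\alpha_0=\frac{L\log|E|}{L\log|E|+\log(1+1/M)}<1.
\]
We show that $\log\gamma_G(R)\le KR^{\alpha_0}\log^2R$. Then any $\alpha\in(\alpha_0,1)$ will do.

\emph{Step 1: chains.} An \emph{$n$-chain} is a maximal sequence of consecutive events on one trajectory that are separated only by edges internal at level $n$. Their number $N_n$ does not increase with $n$. The last event of a chain is either $n$-escaping or followed only by edges internal at level $n$. In the second case the trajectory ends at a point of $\sigma^{-n}\Xi$, and this point determines the chain. So for $n\geq n_0$
\[
N_n\le T_n+|\Xi||E|^n,\qquad T_n\le KR(1+1/M)^{-n/L}.
\]
Both terms are $O(R^{\alpha_0})$ when $|E|^n$ is comparable to $R^{\alpha_0}$. By monotonicity,
\begin{equation}\label{chains}
\min(N_n,|E|^n)\le KR^{\alpha_0}\qquad\text{for all }n\ge n_0.
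\end{equation}

\emph{Step 2: following a chain.} Call a word in states \emph{singular} if it labels a path of singular edges. Such words have no return subwords, so they represent a finite set $\mathcal H$ of partial homeomorphisms. Choose $D$ so that each singular word $q_1\ldots q_r$ is defined on $[(\xi_{q_1})_D]$. Enlarge $D$ so that every boundary edge $(x,q)$ of level $k>D$ has $q$ directed and $x_{k-D}=(\xi_q)_{k-D}$. This is possible because a run that leaves a cycle soon reaches a trivial state.

Let $n\geq n_0$ and $k=n+2D$, and let a trajectory cross a boundary edge $(x,q)$ of level $k$. Then $x$ and $\xi_q$ agree in $n+D$ letters, so this slot carries an event. The $n$-sections of the parts of its $n$-chain before and after the slot are singular words, and so are their inverses. By Lemma \ref{tail}, the given trajectory passes through all slots of the chain, with the same prefixes of length $n$.

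\emph{Step 3: the size of the portrait.} Let $P_k$ be the set of $\lambda\in\Omega_k$ such that the trajectories starting in $[\lambda]$ cross a boundary edge of level $k$. They all do so for the first time in the same slot. For $k\geq n_0$ and $\lambda\notin P_k$, the map $g$ is a prefix switch on $[\lambda]$.

Let $\lambda\in P_k$ with $k=n+2D$, and apply Step 2 to the first boundary edge. The trajectory enters the first slot of an $n$-chain with a prescribed prefix of length $n$, and until then its edges are internal at level $k$. By Lemma \ref{tail}, that slot and the prefix of length $k$ at it determine $\lambda$. Hence $|P_k|\le|E|^{2D}\min(N_n,|E|^n)$. By \eqref{chains}, $|P_k|\le KR^{\alpha_0}$ for all $k\geq n_0$.

\emph{Step 4: counting.} Choose $n=O(\log R)$ with $T_n=0$, and put $k_*=n+2D$. After any event, all boundary edges of level $n$ on its trajectory are singular. By Step 2, on each $[\lambda]$ with $\lambda\in P_{k_*}$ the map $g$ is a prefix switch followed by a map $\mu y\mapsto\mu'(y\cdot h)$, with $\mu,\mu'\in\Omega_n$ and $h\in\mathcal H$.

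The rest of $\Omega$ is covered by the cylinders $[\lambda]$ with $\lambda\in\Omega_k\setminus P_k$ and $k\le k_*$, where either $k=n_0$ or the prefix of $\lambda$ of length $k-1$ lies in $P_{k-1}$. On these, $g$ is a prefix switch. So $g$ is described by $O(R^{\alpha_0}\log R)$ entries of $O(\log R)$ bits each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Since $\|g\|\le K|g|$ for $g\ne1$ and $\varphi$ is concave, it is enough to count the $g$ with $\|g\|\le R$, for large $R$. Put $N=\lfloor\frac12\log_dR\rfloor$ and $J=\lceil\log_d(2R+2C)\rceil$. For $n\le N$ we have $d^n\le\sqrt R$ and $\|g\|_n\le2R$.

Apply Lemma \ref{cut} to all sections of $g$ on a level $n<N$. The total number $b_n$ of pieces satisfies
\[
b_n\le(2J+1)\sqrt R+\sum_{i=1}^J\frac{\|g\|_n-\|g\|_{n+i}}{Cd^i}.
\]
For fixed $i$, telescoping gives $\sum_{n<N}(\|g\|_n-\|g\|_{n+i})\le2iR$. Also $\sum_i id^{-i}\le2$. So for some $n<N$
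\[
b_n\le(2J+1)\sqrt R+4R/N\le B,\qquad\text{where }B=\lceil KR/\log R\rceil .
\]
The numbers $t_r$ of all pieces on this level sum to at most $3R$.

The element $g$ is determined by the following data.
\begin{itemize}
\item The level $n$, the permutation of $X^n$, the number of pieces at each vertex, and the elements $z_r$. There are $e^{O(B)}$ choices.
\item The sequence $(t_r)$. There are at most $(3eR/B)^B=e^{O(B\log\log R)}$ choices.
\item The elements $u_r$. By concavity, the logarithm of the number of choices is at most $\sum_r\varphi(t_r+C)\le B\varphi(3R/B+C)\le KB\varphi(\log R)$.
\end{itemize}
This proves the inequality. If $I$ is subexponential, then $\log I$ has a non-decreasing concave majorant $\varphi(t)=o(t)$, so $G$ has subexponential growth. The converse follows from (G1).
\end{proof}

\begin{rmk}\label{BPrem}
Suppose that the gauge is a word length with weights $0$ and $1$ satisfying $\|g\|_1\le\|g\|$. Suppose also that, for some $k$, the set of $g$ with $\|g\|_k=\|g\|$ has polynomial growth. Cut a geodesic word for a $\|\cdot\|$-incompressible element each time length is lost on level $k$. There are at most $3Cd^k$ cuts, so $I$ is polynomially bounded. Hence $\log\gamma_G(R)\le KR\log\log R/\log R$.
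\end{rmk}

\section{Examples}\label{ex}

\subsection{Real quadratic polynomials}
Let $f$ be as in Theorem \ref{img}. Put $c_i=f^i(0)$, and let $P=\{c_1,\ldots,c_m\}$ be the post-critical set, with the $c_i$ distinct. Its points are called \emph{marked}. The Hubbard tree is $H=[c_1,c_2]$. We have $c_1<0<c_2<-c_1$ and $m\ge3$. The map $f$ sends $[c_1,0]$ onto $H$ and $[0,c_2]$ onto $[c_1,c_3]$. In the \emph{periodic case} $c_m=0$. In the \emph{preperiodic case} $0\notin P$, and the orbit of $c_3$ stays in the interior of $H$.

For the airplane, $c_3=0$, and the two intervals map by $[0,c_2]\to[c_1,0]\to H$. So it is mixing. The same check works for every periodic $f$ with $0=c_m<c_{m-1}<\cdots<c_2$. A non-renormalizable preperiodic $f$ is conjugate on $H$ to a tent map of slope greater than $\sqrt2$, under which every interval eventually covers $H$ \cite[Chapter III]{MS}. So it is mixing too.

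The kneading sequence of $f$ is the sequence of signs of the $c_i$. By Bartholdi and Nekrashevych \cite{BN}, $G=\IMG(f)$ is therefore generated by the following automorphisms $s_1,\ldots,s_m$ of the tree $\{-,+\}^*$.
\begin{itemize}
\item For $j\ge2$, the generator $s_j$ fixes the first letter. Its section at a sign is $s_i$ if $c_i$ has that sign and $f(c_i)=c_j$. It is trivial if there is no such marked point.
\item The generator $s_1$ changes the first letter. In the periodic case its sections are $1$ and $s_m$. In the preperiodic case they are trivial, and all $s_i$ are involutions.
\end{itemize}
Exponents of generators are taken in $\mathbb Z$ in the periodic case and in $\mathbb Z/2$ in the preperiodic case. For example, the airplane group is given by
\[
s_1=(1,s_3)\tau,\qquad s_2=(s_1,1),\qquad s_3=(1,s_2),
\]
where $\tau$ is the transposition.

These groups are weakly branch \cite{BN}. They thus contain direct products of arbitrarily many infinite groups and are not virtually nilpotent. By Gromov's theorem \cite{Gro} their growth is not polynomial. It remains to prove the upper bounds.

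\subsection{A gauge from the Hubbard tree}
The points of $P\cup\{0\}$ cut $H$ into intervals, and $f$ maps each of them monotonically onto a union of such intervals. By mixing, the transition graph is strongly connected and is not a cycle. Consider the stationary Markov chain that takes the allowed transitions from each interval with equal probability. It has no atoms, and all but countably many itineraries belong to exactly one point. So it defines an $f$-invariant probability measure $\nu$ on $H$ without atoms. Put $Q_J=H\cap f^{-J}(P\cup\{0\})$. There is $\beta>0$ such that every component of $H\setminus Q_J$ has measure at least $\beta^{J+1}$.

A \emph{walk} $\omega$ is a piecewise monotone path in $H$ that \emph{fires} finitely many letters, where $s_i^{\pm1}$ may be fired only at $c_i$. It represents the product of the fired letters. The underlying path is its \emph{route}. Its \emph{cost} is the $\nu$-length of the route, plus the number of fired letters in the periodic case. Let $\|g\|$ be the least cost of a walk from $c_1$ to $c_1$ representing $g$. The minimum is attained by a walk made of \emph{elementary steps}, each of which fires one letter or moves between adjacent marked points.

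A walk $\omega$ has two \emph{lifts} $\omega_-$ and $\omega_+$. The lift $\omega_\pm$ starts on the side $\pm$ and changes side whenever $\omega$ fires $s_1^{\pm1}$. When $\omega$ is at $y$, the lift on the side $-$ is at $-\sqrt{y-c}$, and the lift on the side $+$ is at $\min(\sqrt{y-c},c_2)$. For each letter fired by $\omega$, a lift fires the section of that letter at its current side. By the recursion, $\omega_\pm$ is a walk, and it represents $g|_\pm$ if $\omega$ represents $g$. Iterating gives $2^j$ lifts of \emph{depth} $j$.

\begin{prop}\label{isgauge}
The costs of the two lifts sum to at most the cost of $\omega$. The function $\|\cdot\|$ is a gauge.
\end{prop}

\begin{proof}
The two lifts are always on opposite sides. So, for all but finitely many $y\in H$, they together cross $y$ exactly as often as $\omega$ crosses $f(y)$. Integrating over $y$ and using the invariance of $\nu$ shows that total length is preserved. In the periodic case each letter has exactly one non-trivial section. This proves the first claim.

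Joining both ends of a walk to $c_1$ costs at most $2$, which gives (G3). Subadditivity is clear. The bound on $|g|$ holds because distinct marked points are at distance at least $\beta$, and repeated firings at one point either cost $1$ each or cancel in pairs. For (G2), let $g_i$, for $i\geq1$, be represented by the longest initial segment of cost at most $i$ of a minimal walk. Elementary steps cost at most $1$, so $\|g_i^{-1}g_k\|\le k-i+3$.
\end{proof}

\subsection{Straight walks}
A \emph{visit} is a maximal time interval during which a walk stays at one point. At a marked point, its \emph{exponent} is the total exponent fired. A visit is \emph{complete} if the walk moves both before and after it. A complete visit to an interior point of $H$ is a \emph{U-turn} if the walk leaves in the direction it came from, and a \emph{pass} otherwise. A walk is \emph{$j$-straight} if none of its lifts of depth $0,\ldots,j$ has a U-turn.

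A straight walk runs back and forth between $c_1$ and $c_2$. A \emph{tour} is its part between consecutive visits to $c_1$. In a $1$-straight walk, every complete visit to $c_1$ has odd exponent, since otherwise the lifts make a U-turn at $0$. Its lifts therefore change side after every tour.

\begin{lemma}\label{pieces}
There is $K$ such that, for all $j\ge1$, a minimal walk $\omega$ of a $\|\cdot\|$-incompressible element $g$ is a concatenation of at most $K^j$ walks that are $j$-straight.
\end{lemma}

\begin{proof}
Let $e$ be an interval between adjacent marked points, and choose $N_0$ with $f^{N_0}(e)=H$. Let $y$ be interior to $H$ and $N\ge N_0$. Then $f^N-y$ changes sign at some interior point $y'$ of $e$. None of $y',\ldots,f^{N-1}(y')$ is $0$, since otherwise $f^N$ would have a local extremum at $y'$. So $f$ is a local homeomorphism at these points, and they are interior to $H$. Consequently, a U-turn of any walk at $y$ gives a simultaneous U-turn of one of its lifts of depth $N$ at the \emph{unmarked} point $y'$.

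Cut $\omega$ greedily as $\omega^1e^1\omega^2e^2\cdots\omega^r$, where each $\omega^i$ is $j$-straight, each $e^i$ is an elementary step, and $\omega^ie^i$ is not $j$-straight. Elementary steps are $j$-straight, so it suffices to bound $r$. Put $J=j+N_0$. By the first paragraph, the lifts of $\omega$ of depth $J$ have at least $r-1$ U-turns at unmarked points.

These lifts start, end, turn and fire only at points of $Q_J$. Pull each of the $r-1$ U-turns back to the $\nu$-midpoint of the component of $H\setminus Q_J$ through which it arrives. This changes no fired letter and saves at least $\beta^{J+1}$ per U-turn. Using Proposition \ref{isgauge} and joining the ends to $c_1$, we get
\[
\|g\|-3C2^J\le\|g\|_J\le\|g\|-(r-1)\beta^{J+1}+2\cdot2^J .
\]
Hence $r\le K^j$.
\end{proof}

Put $y_N=f^N(c_3)$, for all $N\ge0$ in the preperiodic case and for $0\le N\le m-3$ in the periodic case. These are interior marked points. Let $A_0=(c_3,c_2]$. Let $A_{N+1}$ be the component of $H\setminus\{y_{N+1}\}$ into which $f$ maps the points of $A_N$ close to $y_N$. Define odd numbers $D_N$ by
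\[
D_0=1,\qquad D_{N+1}=\begin{cases}2D_N+1&\text{if }0\in A_N,\\2D_N-1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{rel}
Let $\omega$ be $(N+3)$-straight, and let $x_1,x_2,\ldots$ be the exponents of its successive passes through $y_N$. Suppose that pass $t$ enters $A_N$ and that pass $t+D_N$ exists. Then some lift of depth $N+2$ has a complete visit to $c_1$ with exponent $x_t+x_{t+D_N}$. In particular, this exponent is odd. Replacing $t$ by $t+2^{N+3}$, when possible, gives the next visit to $c_1$ of the same lift.
\end{lemma}

\begin{proof}
Let $N=0$. From pass $t$ to pass $t+1$ the walk is in $[c_3,c_2]$, so its lift on the side $+$ stays at $c_2$. This lift fires $s_2^{x_t+x_{t+1}}$ and nothing else. Its own lift on the side $-$ then has a complete visit to $c_1$ with the same exponent. Each lift is on a given side during every second tour of the walk it lifts. So these visits recur every four tours of $\omega$, that is, every eight passes.

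For the inductive step we have $y_N\ne0$. Each pass of $\omega$ through $y_{N+1}$ gives a pass through $y_N$, with the same exponent, of the lift that is on the side of $y_N$. Consider two consecutive passes of this lift through $y_N$. If it moves away from $0$ between them, the corresponding passes of $\omega$ are consecutive. If it moves towards $0$, it spends one tour of $\omega$ on the other side, and the corresponding passes of $\omega$ are three apart.

Starting from a pass into $A_N$, the next $D_N$ gaps consist of $(D_N+1)/2$ gaps spent in $A_N$ and $(D_N-1)/2$ spent outside it. They therefore correspond to $D_{N+1}$ gaps of $\omega$. Also, two consecutive gaps of the lift correspond to four gaps of $\omega$. Now apply the inductive hypothesis to the lift.
\end{proof}

Let $Z_j(n)$ be the number of elements represented by $j$-straight walks of cost at most $n$ made of elementary steps.

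\begin{lemma}\label{count}
In the preperiodic case there is $j$ with $Z_j(n)\le K(n+1)$ for all $n$. In the periodic case there is $K$ such that for all $n$ and all $k\ge1$
\[
\log Z_{(k+1)m}(n)\le K^k\log(n+2)+Kk2^{-k}n .
\]
\end{lemma}

\begin{proof}
We first claim that the element represented by $\omega$ is determined by:
\begin{enumerate}
\item[(a)] the route of $\omega$;
\item[(b)] the exponents of the visits to $c_1$ of all lifts of depth $0,\ldots,m-1$;
\item[(c)] in the preperiodic case, the exponents of the visits of $\omega$ to periodic marked points.
\end{enumerate}
Indeed, (a) and (b) determine the routes of all lifts of depth at most $m$ and the permutation of level $m$. The exponent of a visit of a lift to $c_i\ne0$ is the sum of the exponents of the simultaneous visits to $f(c_i)$ one level up. In the periodic case, the exponent at $0$ is determined by the side and by the exponent at $c_1$ one level up. Trace an exponent at depth $m$ upwards. In the periodic case we arrive at the data (b), and in the preperiodic case at the data (c). This determines the sections on level $m$ and proves the claim.

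A straight route is determined by its start, its initial direction and its number of moves. So there are at most $K(n+1)$ choices for (a).

\emph{The preperiodic case.} If $j\ge m$, all exponents in (b) equal $1$, except for the first and last visits of each lift. So there are boundedly many choices for (b).

If $0\notin A_N$, then $f(A_N)\subset A_{N+1}$. This cannot hold for all $N$, because some iterate maps $[c_3,c_2]$ onto $H$. Hence $D_N>1$ for some $N$, and from then on $D_N$ increases strictly. For each periodic marked point $y$ we can therefore choose $N<N'$ with $y_N=y_{N'}=y$, $A_N=A_{N'}$ and $D_N<D_{N'}$. Take $j\geq m$ at least as large as all these numbers $N'+3$. By Lemma \ref{rel}, for each pass $t$ through $y$ that enters $A_N$,
\[
x_t+x_{t+D_N}=1=x_t+x_{t+D_{N'}}\qquad\text{in }\mathbb Z/2,
\]
where each equation holds whenever its passes exist. Thus the exponents of the passes leaving $A_N$ are periodic with period $D_{N'}-D_N$, apart from boundedly many at the start. They determine the exponents of the passes entering $A_N$, apart from boundedly many at the end. So there are boundedly many choices for (c).

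\emph{The periodic case.} Here $y_{m-3}=0$. Put $D=D_{m-3}$, so that $D<2^{m-2}$. For a walk, let $p_1,\ldots,p_T$ be the exponents of its complete visits to $c_1$.

Suppose that the walk is $(m+1)$-straight. At the $t$-th of these visits, both lifts pass through $0$, in opposite directions. Since $s_1^2=(s_m,s_m)$, their exponents are $(p_t-1)/2$ and $(p_t+1)/2$, the sign depending only on the direction. Exactly one of them enters $A_{m-3}$. As $D$ is odd, its pass number $t+D$ has the opposite direction. By Lemma \ref{rel},
\[
p'_t=(p_t+p_{t+D})/2
\]
is the exponent of a complete visit to $c_1$ of a lift of depth $m$. Moreover, $p'_t$ and $p'_{t+2^m}$ belong to consecutive visits of the same lift.

It follows by induction on $k$ that in a $(km+1)$-straight walk the number
\begin{equation}\label{rec}
2^{-k}\sum_{S\subset\{0,\ldots,k-1\}}p_{\,t+D\sum_{i\in S}2^{mi}}
\end{equation}
is an odd integer whenever all its terms exist. The case $k=0$ says that $p_t$ is odd, and the step applies the case $k-1$ to the lifts of depth $m$. The largest index in \eqref{rec} occurs exactly once and exceeds $t$ by less than $2^{mk}$. Therefore the first $2^{mk}$ exponents determine all $p_t$ modulo $2^{k+1}$.

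Write $p_t=r_t+2^{k+1}u_t$ with $-2^k<r_t\le2^k$. Then $|u_t|\le2^{-k}|p_t|$. If the cost is at most $n$, then $T\le n$ and $\sum|u_t|\le U=\lfloor2^{-k}n\rfloor$. For given $T$, the number of such sequences $(u_t)$ is at most $2^U\binom{T+U}{U}\le\exp(Kk2^{-k}n)$. There are at most $(2n+2)^{2^{mk}+3}$ choices for $T$, the first $2^{mk}$ exponents and the two incomplete visits.

If $\omega$ is $(k+1)m$-straight, this estimate applies to each of its fewer than $2^m$ lifts of depth less than $m$. This bounds the number of choices for (b) as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{img}]
In the preperiodic case, Lemmas \ref{pieces} and \ref{count} with a fixed $j$ show that $I(n)$ is bounded by a polynomial. Apply Theorem \ref{main}(2) with $\varphi(t)=K\log(t+2)$.

In the periodic case take $j=(k+1)m$. By Lemma \ref{pieces}, a $\|\cdot\|$-incompressible element of gauge at most $n$ is represented by a concatenation of at most $K^j$ walks that are $j$-straight and have total cost at most $n$. Round their costs up to integers, sum over the possible values, and apply Lemma \ref{count}. With a new constant $K_1>2$ we obtain
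\[
\log I(n)\le K_1^k\log(n+2)+K_1k2^{-k}n\qquad\text{for all }k\ge1 .
\]
For large $n$ take $k=\lfloor\log n/(2\log K_1)\rfloor$. This gives $\log I(n)\le K(1+n)^{1-\theta}$ for some $\theta\in(0,1)$. Theorem \ref{main}(2) now yields $\log\gamma_G(R)\le KR/(\log R)^\theta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} L. Bartholdi and V. Nekrashevych, \emph{Iterated monodromy groups of quadratic polynomials, I}, Groups Geom. Dyn. 2 (2008); arXiv:math/0611177.
\bibitem{BNZ} L. Bartholdi, V. Nekrashevych and T. Zheng, \emph{Growth of groups with linear Schreier graphs}, arXiv:2205.01792.
\bibitem{BP} L. Bartholdi and F. Pochon, \emph{On growth and torsion of groups}, Groups Geom. Dyn. 3 (2009); arXiv:0712.4005.
\bibitem{BuP} K.-U. Bux and R. P\'erez, \emph{On the growth of iterated monodromy groups}, Contemp. Math. 394 (2006); arXiv:math/0405456.
\bibitem{D} A. Dougherty, L. Kindelin, A. Reaves, A. Walker and N. Zakahi, \emph{Iterated monodromy groups of intermediate growth}, arXiv:1208.1063.
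\bibitem{Fr} D. Francoeur, \emph{On the subexponential growth of groups acting on rooted trees}, Groups Geom. Dyn. 14 (2020); arXiv:1702.08047.
\bibitem{Gri} R. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).
\bibitem{GZ} R. Grigorchuk and A. \.Zuk, \emph{On a torsion-free weakly branch group defined by a three state automaton}, Internat. J. Algebra Comput. 12 (2002).
\bibitem{Gro} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).
\bibitem{HM} M. Hlushchanka and D. Meyer, \emph{Exponential growth of some iterated monodromy groups}, Proc. London Math. Soc. 116 (2018); arXiv:1610.02814.
\bibitem{K} Z. Kuang, \emph{Growth of groups with incompressible elements, I}, Groups Geom. Dyn. (2026), doi:10.4171/GGD/954. Numbering refers to arXiv:2402.16238.
\bibitem{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
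\bibitem{N} V. Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. 187 (2018).
\end{thebibliography}

\end{document}
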